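\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, dsfont}
\usepackage[colorlinks, linktoc=page]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathds 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\CUP}{\mathrm{cup}}
\newcommand{\CAP}{\mathrm{cap}}
\newcommand{\cat}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\TL}{\mathbf{TL}(q;\CC)}
\newcommand{\Rep}{\mathbf{Rep}(\ZZ/2\ZZ)}

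\begin{document}

\title[The Generic Temperley--Lieb Center by Descent]{The Center of the Generic Temperley--Lieb Category by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in\CC^\times$ not be a root of unity. Using ultraproducts of modular categories, Alqady proved that the canonical functor
\[\TL\boxtimes\TL^\rev\boxtimes\Rep\to\cZ(\TL)\]
is an equivalence, and that it is braided once its source is twisted by a bicharacter.
We give a short proof that takes place inside the center and treats all such $q$ at once.
Its only tool is the double braiding with the generating object.
An induction on a concave weight shows that every simple object of the center is a quotient of an object in the image, and the eigenvalues of the double braiding rule out extensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

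The Drinfeld center $\cZ(\cat)$ of a tensor category $\cat$ is the braided category of objects of $\cat$ equipped with a half-braiding \cite{JS}.
If $\cat$ is itself braided, there is a canonical functor $\cat\boxtimes\cat^\rev\to\cZ(\cat)$, which is an equivalence when $\cat$ is modular \cite{Mu, DGNO}.
The proofs of this fact depend on $\cat$ having finitely many simple objects.
A basic example with infinitely many is the Temperley--Lieb category $\TL$ for $q$ not a root of unity, which is the diagrammatic form of the category of finite-dimensional type I representations of $U_q(\mathfrak{sl}_2)$.
Here the parity grading contributes a further half-braiding on the unit, and the canonical functor extends to
\[Z:\TL\boxtimes\TL^\rev\boxtimes\Rep\to\cZ(\TL).\]

In \cite{Al}, Alqady introduced $Z$ and proved that it is a monoidal equivalence, which is braided after an explicit bicharacter twist.
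Following the treatment of Deligne's category $\mathbf{Rep}(S_t)$ in \cite{FHL}, he embeds $\TL$ in an ultraproduct of modular categories and compares the centers along a filtration.
For algebraic $q$, these modular categories are defined in varying positive characteristics, chosen with the help of a theorem on primitive divisors in number fields.
The result also has a Hopf-algebraic forerunner.
Podle\'s and Woronowicz \cite{PW} identified representations of the quantum Lorentz group with bicovariant bimodules over quantum $SU(2)$, and thus with Yetter--Drinfeld modules.
Takeuchi \cite{Ta} then proved their conjecture by classifying the finite-dimensional irreducible representations of the quantum Lorentz group and establishing complete reducibility.

The purpose of this note is to prove Alqady's theorem in full (Theorem~\ref{thm:main}) without any of these results.
We need only the formal properties of the center and the textbook description of the simple objects and the ribbon structure of $\TL$.

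Our approach is as follows.
The generating object $V$ of $\TL$ has two lifts $V^\pm$ to the center, so each central object $X$ has two monodromy operators $\mu_X^\pm\in\End(X\otimes V^\pm)$.
If $\mu_X^+$ is a scalar, then $X$ lies in the image of $Z$.
If it is not, then $\mu_X^+$ cuts $X\otimes V^+$ into two nonzero pieces.
We measure size in such a way that tensoring with $V$ less than doubles it, so one of the pieces is smaller than $X$.
By induction, every nonzero $X$ receives a nonzero morphism from the image of $Z$.
Next, on the image of a nontrivial simple object, one of the operators $\mu^\pm$ does not have the eigenvalue $1$, while on the unit both are the identity.
This one observation gives the full faithfulness of $Z$ and reduces semisimplicity of the center to a computation with a $2\times2$ matrix.

Some of the ingredients are familiar.
Splitting extensions with a natural operator is the idea of the Casimir proof of Weyl's theorem \cite{CW}.
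Cutting $X\otimes V$ along eigenvalues is the idea behind translation functors \cite{Ja}, and the double braiding is used for this purpose in \cite{OR}.
The fact that a half-braiding is controlled by its value on $V$, together with the cup and cap, is also used in \cite{Al}.
To our knowledge, the descent argument (Proposition~\ref{prop:descent}) and the resulting proof are new.

Section~\ref{sec:prelim} fixes notation for centers, and Section~\ref{sec:TL} recalls what we need about $\TL$.
The proof occupies Section~\ref{sec:center}.
Section~\ref{sec:remarks} comments on the hypotheses.

\section{Preliminaries on Tensor Categories}\label{sec:prelim}

Our general reference is \cite{EGNO}.
In this section $\cat$ is a $\CC$-linear semisimple rigid monoidal category with finite-dimensional morphism spaces and simple unit $\id$.
We may and do assume that $\cat$ is strict.

\subsection*{Drinfeld Center}

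An object of $\cZ(\cat)$ is a pair $X=(A,\varphi)$, where $A\in\cat$ and $\varphi_Y:A\otimes Y\to Y\otimes A$ is an isomorphism, natural in $Y\in\cat$, such that
\begin{equation}\label{eq:hex}
\varphi_{Y\otimes Y'}=(\Id_Y\otimes\varphi_{Y'})\circ(\varphi_Y\otimes\Id_{Y'}).
\end{equation}
In particular, $\varphi_\id=\Id_A$.
Morphisms are the morphisms of $\cat$ that commute with the half-braidings.
The center is a rigid abelian monoidal category with exact tensor product, and it is braided by $c_{(A,\varphi),(A',\varphi')}=\varphi_{A'}$; see \cite[Sections 7.13 and 8.5]{EGNO}.
The forgetful functor to $\cat$ is exact and faithful.
Hence objects of $\cZ(\cat)$ have finite length and morphism spaces are finite-dimensional.

Suppose that $\cat$ has a braiding $\sigma$, and let $\cat^\rev$ denote $\cat$ with the braiding $\sigma_{B,A}^{-1}:A\otimes B\to B\otimes A$.
For $A\in\cat$, put
\[A^+=(A,\sigma_{A,-}),\qquad A^-=(A,\sigma_{-,A}^{-1}).\]
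These formulas define braided tensor functors from $\cat$ and $\cat^\rev$ to $\cZ(\cat)$.
Their images centralize each other, since $c_{A^+,B^-}=\sigma_{A,B}$ and $c_{B^-,A^+}=\sigma_{A,B}^{-1}$.
They therefore combine into a braided tensor functor \cite[Section 8.6]{EGNO}
\[D:\cat\boxtimes\cat^\rev\to\cZ(\cat),\qquad A\boxtimes B\mapsto A^+\otimes B^-.\]

\subsection*{Grading Twists}

Let $\cB$ be a braided tensor category graded by an abelian group $G$, and let $\gamma:G\times G\to\CC^\times$ be a bicharacter.
We write $\cB^\gamma$ for the same monoidal category, with the braiding $P\otimes P'\to P'\otimes P$ multiplied by $\gamma(g,g')$ whenever $P$ and $P'$ have degrees $g$ and $g'$.

\section{The Temperley--Lieb Category}\label{sec:TL}

From now on, $q\in\CC^\times$ is not a root of unity and $\cat=\TL$.

\subsection*{Definition and Simple Objects}

Consider the $\CC$-linear strict monoidal category generated by an object $V$ and morphisms $\CUP:\id\to V\otimes V$ and $\CAP:V\otimes V\to\id$, subject to the two zigzag identities and to
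\[\CAP\circ\CUP=\delta,\qquad \delta:=-q-q^{-1}\neq0.\]
The category $\cat$ is obtained from it by adjoining direct sums and summands.
Thus $V$ is self-dual, and $\cat$ is $\ZZ/2\ZZ$-graded by the parity of the number of strands.
We write $|Y|$ for the degree of a homogeneous object $Y$.

We use the following classical facts; see \cite{W}, \cite{KL} and \cite[Chapter XII]{Tu}.
The category $\cat$ is semisimple, with simple objects $T_0=\id$, $T_1=V$, $T_2,\dots$.
Here $T_n\subset V^{\otimes n}$ is the image of the Jones--Wenzl idempotent, and it is annihilated by the cap on any two adjacent strands.
With the convention $T_{-1}=0$, we have
\begin{equation}\label{eq:fusion}
T_n\otimes V\cong T_{n+1}\oplus T_{n-1}.
\end{equation}

\subsection*{Braidings}

The braidings of $\cat$ are given by the Kauffman relation
\[\sigma_{V,V}=a\,\Id+a^{-1}\,\CUP\circ\CAP,\qquad a^2=q^{\pm1}.\]
Fix any one of them.
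Since $\cat$ depends only on $q+q^{-1}$, we may assume that $a^2=q$.
The category $\cat$ is ribbon, so it has a twist $\theta$ with $\theta_\id=\Id$ and $\theta_{A\otimes B}=\sigma_{B,A}\sigma_{A,B}(\theta_A\otimes\theta_B)$.
The next lemma is standard, and we include the computation.

\begin{lemma}\label{lem:double}
The double braiding $\sigma_{V,T_n}\sigma_{T_n,V}$ acts on the summand $T_{n+1}$ of $T_n\otimes V$ by $q^n$ and, for $n\geq1$, on the summand $T_{n-1}$ by $q^{-n-2}$.
\end{lemma}

\begin{proof}
The double braiding is the restriction of a product of $2n$ elementary crossings on $V^{\otimes(n+1)}$.
Each of them acts on $T_{n+1}$ by $a$, which proves the first claim.
Let $t_n$ be the scalar by which $\theta$ acts on $T_n$, so that the double braiding acts on $T_{n\pm1}$ by $t_{n\pm1}/(t_nt_1)$.
The first claim says that $t_{n+1}=q^nt_nt_1$.
From $\sigma_{V,V}\circ\CUP=-a^{-3}\,\CUP$ we get $t_1^{-2}=q^{-3}$.
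Hence $t_{n-1}/(t_nt_1)=q^{1-n}t_1^{-2}=q^{-n-2}$.
\end{proof}

\section{The Center of the Generic Temperley--Lieb Category}\label{sec:center}

Write $\cZ=\cZ(\cat)$ and $\cB=\cat\boxtimes\cat^\rev\boxtimes\Rep$, and let $S$ be the sign representation of $\ZZ/2\ZZ$.
The category $\cB$ is semisimple and rigid.
Its simple objects are the $T_i\boxtimes T_j\boxtimes S^k$ with $i,j\geq0$ and $k\in\{0,1\}$.

\subsection*{Half-Braidings}

Let $E=(\id,\xi)\in\cZ$, where $\xi_Y=(-1)^{|Y|}\Id_Y$.
Tensoring a central object with $E$, on either side, multiplies its half-braiding with $Y$ by $(-1)^{|Y|}$ and changes nothing else.
So $E\otimes X=X\otimes E$ and $E\otimes E=\id$.
Consequently $D$ extends to the \emph{canonical tensor functor}
\[Z:\cB\to\cZ,\qquad A\boxtimes B\boxtimes S^k\mapsto A^+\otimes B^-\otimes E^k,\]
whose tensor structure is given by the same morphisms of $\cat$ as that of $D$.

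\begin{definition}
The \emph{monodromies} of $X=(A,\varphi)\in\cZ$ are the morphisms
\[\mu_X^\pm=c_{V^\pm,X}\circ c_{X,V^\pm}\in\End_\cZ(X\otimes V^\pm).\]
Explicitly, $\mu_X^+=\sigma_{V,A}\circ\varphi_V$ and $\mu_X^-=\sigma_{A,V}^{-1}\circ\varphi_V$.
\end{definition}

The monodromies are natural in $X$, and $\mu^\pm_\id=\Id$.

\begin{lemma}\label{lem:scalar}
Let $X=(A,\varphi)\in\cZ$.
\begin{enumerate}
\item If $\mu_X^+=f\otimes\Id_V$ for some $f\in\End_\cat(A)$, then $f^2=\Id_A$.
\item If $X\neq0$ and $\mu_X^+$ is a scalar, then this scalar is $(-1)^k$ for some $k$, and $X=A^-\otimes E^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\varphi_V=\sigma_{V,A}^{-1}(f\otimes\Id_V)$.
By \eqref{eq:hex} and the naturality of $\sigma$, it follows that $\varphi_{V\otimes V}=\sigma_{V\otimes V,A}^{-1}(f^2\otimes\Id_{V\otimes V})$.
Precompose with $\Id_A\otimes\CUP$.
The naturality of $\varphi$ and $\sigma$ gives $\CUP\otimes\Id_A=\CUP\otimes f^2$, and applying the cap gives $f^2=\Id_A$.

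(2) By (1), the scalar is $(-1)^k$.
So the half-braidings of $X$ and $A^-\otimes E^k$ agree on $V$.
By \eqref{eq:hex} they agree on all $V^{\otimes n}$, and by naturality they agree on sums and summands of these objects.
\end{proof}

\subsection*{Descent}

Define the \emph{weight} of an object of $\cat$ by
\[w\Big(\bigoplus_n T_n^{\oplus m_n}\Big)=\sum_n m_n\sqrt{n+1},\]
and let the weight of a central object be that of its underlying object.
The weight is additive on short exact sequences.
It takes only finitely many values below any given bound, so we can induct on it.
Since $\sqrt{n+2}+\sqrt n<2\sqrt{n+1}$ for all $n\geq 0$, the fusion rule \eqref{eq:fusion} gives
\begin{equation}\label{eq:concave}
w(A\otimes V)<2\,w(A)\qquad\text{for every }A\neq0.
\end{equation}

\begin{proposition}\label{prop:descent}
For every nonzero $X\in\cZ$, there is a simple object $P\in\cB$ with a nonzero morphism $Z(P)\to X$.
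\end{proposition}

\begin{proof}
As $\cB$ is semisimple, we need not insist that $P$ be simple.
We induct on $w(X)$.
If $\mu_X^+$ is a scalar, then $X$ lies in the image of $Z$ by Lemma~\ref{lem:scalar}(2).

Otherwise, let $\lambda$ be an eigenvalue of $\mu_X^+$, that is, a root of its minimal polynomial.
The kernel $K$ and the image $I$ of $\mu_X^+-\lambda$ are both nonzero subobjects of $X\otimes V^+$ in $\cZ$, and by \eqref{eq:concave},
\[w(K)+w(I)=w(X\otimes V^+)<2\,w(X).\]
So one of them has smaller weight than $X$.
By induction it receives a nonzero morphism from some $Z(P)$, and hence so does $X\otimes V^+$.
Since $V^+$ is self-dual, we obtain a nonzero morphism to $X$ from
\[Z(P)\otimes V^+\cong Z\big(P\otimes(V\boxtimes\id\boxtimes\id)\big).\qedhere\]
\end{proof}

\subsection*{Semisimplicity}

Call $Y\in\cZ$ \emph{separated} (from the unit) if at least one of $\mu_Y^+-\Id$ and $\mu_Y^--\Id$ is invertible.
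A quotient of a separated object is separated.
Indeed, by naturality the corresponding operator for the quotient is an epimorphism, and an epimorphic endomorphism of an object of finite length is invertible.

\begin{lemma}\label{lem:spectrum}
If $P\in\cB$ is simple and $P\not\cong\id$, then $Z(P)$ is separated.
\end{lemma}

\begin{proof}
Let $P=T_i\boxtimes T_j\boxtimes S^k$.
If $\mu^\pm_Y$ is a scalar $\lambda$, the hexagon axioms give $\mu^\pm_{Y\otimes Y'}=\lambda\,\Id_Y\otimes\mu^\pm_{Y'}$.
We apply this to the two factorizations
\[Z(P)\cong(T_j^-\otimes E^k)\otimes T_i^+\cong(T_i^+\otimes E^k)\otimes T_j^-.\]
Both $\mu^+_{T_j^-\otimes E^k}$ and $\mu^-_{T_i^+\otimes E^k}$ equal $(-1)^k$.
Moreover, $\mu^+_{T_i^+}=\sigma_{V,T_i}\sigma_{T_i,V}$ and $\mu^-_{T_j^-}=(\sigma_{V,T_j}\sigma_{T_j,V})^{-1}$.
By Lemma~\ref{lem:double}, the eigenvalues of $\mu^+_{Z(P)}$ and of $\mu^-_{Z(P)}$ lie in
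\[\{(-1)^kq^{i},\ (-1)^kq^{-i-2}\}\qquad\text{and}\qquad\{(-1)^kq^{-j},\ (-1)^kq^{j+2}\},\]
respectively.
Since $q$ is not a root of unity, both sets contain $1$ only when $i=j=k=0$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
If $Y\in\cZ$ is separated, then $\Hom_\cZ(\id,Y)=0$ and $\Ext^1_\cZ(\id,Y)=0$.
\end{lemma}

\begin{proof}
Choose the sign for which $\mu_Y^\pm-\Id$ is invertible, and put $U=V^\pm$ and $\nu=\mu^\pm-\Id$.
Then $\nu$ is a natural endomorphism of the exact functor $-\otimes U$, with $\nu_Y$ invertible and $\nu_\id=0$.
Any $g:\id\to Y$ satisfies $\nu_Y(g\otimes\Id_U)=(g\otimes\Id_U)\nu_\id=0$.
Hence $g\otimes\Id_U=0$, and so $g=0$.

Now let $0\to Y\to X\xrightarrow{p}\id\to0$ be exact.
Tensor with $U$ and apply the snake lemma to $\nu$.
This shows that $p\otimes\Id_U$ maps $\ker\nu_X$ isomorphically onto $U$, so it has a section $s:U\to X\otimes U$ in $\cZ$.
The cup and cap on $U$ are morphisms of $\cZ$, and
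\[\delta^{-1}(\Id_X\otimes\CAP)\circ(s\otimes\Id_U)\circ\CUP:\id\to X\]
is a section of $p$.
\end{proof}

\begin{theorem}\label{thm:semisimple}
The category $\cZ$ is semisimple.
\end{theorem}

\begin{proof}
We first show that $\Ext^1_\cZ(\id,Y)=0$ for every simple $Y$.
By Proposition~\ref{prop:descent}, $Y$ is a quotient of $Z(P)$ for a simple $P$.
If $P\not\cong\id$, then $Y$ is separated by Lemma~\ref{lem:spectrum}, and Lemma~\ref{lem:vanishing} applies.

If $P\cong\id$, then $Y\cong\id$.
Let $X$ be an extension of $\id$ by $\id$.
Its underlying object is $\id\oplus\id$ and $\End_\cat(V)=\CC$, so $\mu_X^+=f\otimes\Id_V$ for a $2\times2$ matrix $f$.
Since $\mu^+$ is natural and $\mu^+_\id=\Id$, we have $(f-1)^2=0$.
By Lemma~\ref{lem:scalar}(1), we also have $f^2=1$.
Therefore $f=1$, and Lemma~\ref{lem:scalar}(2) gives $X\cong(\id\oplus\id)^-=\id\oplus\id$.
So the extension splits.

By induction on length, $\Ext^1_\cZ(\id,Y)=0$ for all $Y$, so $\Hom_\cZ(\id,-)$ is exact.
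Then $\Hom_\cZ(X,-)\cong\Hom_\cZ(\id,-\otimes X^*)$ is exact for every $X$, and all short exact sequences in $\cZ$ split.
\end{proof}

\subsection*{The Equivalence}

Grade $\cB$ by $(\ZZ/2\ZZ)^{\oplus3}$, placing $T_i\boxtimes T_j\boxtimes S^k$ in degree $(i,j,k)$ modulo $2$.
As in \cite{Al}, let
\[\gamma\big((i,j,k),(i',j',k')\big)=(-1)^{k(i'+j')}.\]

\begin{theorem}[Alqady \cite{Al}]\label{thm:main}
If $q\in\CC^\times$ is not a root of unity, then
\[Z:\Big(\TL\boxtimes\TL^\rev\boxtimes\Rep\Big)^\gamma\to\cZ(\TL)\]
is an equivalence of braided tensor categories.
\end{theorem}

\begin{proof}
Tensor functors preserve duals.
So $Z$ is fully faithful provided that $\Hom_\cB(\id,P)\to\Hom_\cZ(\id,Z(P))$ is bijective for every $P$, and it suffices to check this for simple $P$.
If $P=\id$, both spaces are spanned by the identity.
Otherwise both vanish, by Lemmas~\ref{lem:spectrum} and~\ref{lem:vanishing}.

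For simple $P$, we now know that $\End_\cZ(Z(P))=\CC$, so $Z(P)$ is simple by Theorem~\ref{thm:semisimple}.
By Proposition~\ref{prop:descent}, every simple object of $\cZ$ is isomorphic to one of these.
As $\cZ$ is semisimple, $Z$ is essentially surjective.

It remains to compare the braidings.
Let $Q=T_i\boxtimes T_j$ and $Q'=T_{i'}\boxtimes T_{j'}$.
The underlying object of $D(Q')\otimes E^{k'}$ is $T_{i'}\otimes T_{j'}$, which has parity $i'+j'$.
Hence, as morphisms of $\cat$,
\[c_{D(Q)\otimes E^k,\;D(Q')\otimes E^{k'}}=(-1)^{k(i'+j')}\,c_{D(Q),D(Q')}.\]
In $\cB^\gamma$, the braiding of $Q\boxtimes S^k$ with $Q'\boxtimes S^{k'}$ is the braiding of $Q$ with $Q'$ multiplied by the same sign, because $S^k$ and $S^{k'}$ braid trivially in $\Rep$.
Since $D$ is braided, so is $Z$.
\end{proof}

\begin{corollary}
The objects $T_i^+\otimes T_j^-$ and $T_i^+\otimes T_j^-\otimes E$, for $i,j\geq0$, are simple and pairwise non-isomorphic, and every simple object of $\cZ(\TL)$ is isomorphic to one of them. \qed
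\end{corollary}

\section{Concluding Remarks}\label{sec:remarks}

\subsection*{Other Fields}

The ground field was used only to find the scalars $a$ and $\lambda$, and to know that $1\neq-1$.
The facts recalled in Section~\ref{sec:TL} hold over any field in which $q$ is not a root of unity.
So the same proof gives Theorem~\ref{thm:main} over every algebraically closed field of characteristic different from $2$.

\subsection*{The Cases $q=\pm1$}

Over $\CC$, the category $\TL$ is still semisimple with fusion rule \eqref{eq:fusion} when $q=\pm1$, and Proposition~\ref{prop:descent} holds with the same proof.
The step that fails is Lemma~\ref{lem:spectrum}.
This agrees with \cite[Section 6]{Al}, where these centers are described in terms of equivariant sheaves and are not semisimple.

\subsection*{Other Lie Types}

Alqady conjectures an analogue of Theorem~\ref{thm:main} for $U_q(\mathfrak g)$ with $\mathfrak g$ semisimple \cite[Conjecture 1]{Al}.
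We do not address it here.
Our descent relies on the constant $2$ in \eqref{eq:concave}, which reflects the fact that $V$ is two-dimensional as a representation.

\end{document}
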